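\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}\newcommand{\de}{\delta}
\newcommand{\Ad}{{\rm Ad}}\newcommand{\Tr}{{\rm Tr}}\newcommand{\Str}{{\rm Str}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Yang-Baxter sigma models\\[2mm]
based on the CYBE with spectral parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
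\end{center}

\begin{abstract}
Yang-Baxter deformations of coset sigma models are usually labelled by constant
solutions of the (modified) classical Yang-Baxter equation (CYBE).
In this article, we construct a deformation from every skew-symmetric solution of
the CYBE with spectral parameters that has the standard pole, whether it is rational,
trigonometric or elliptic. One formula gives the action and the Lax pair for principal
chiral models, symmetric cosets and $\mathbb Z_N$-graded (super)cosets.
We prove that the charges are in involution for bosonic cosets, and that
kappa-symmetry survives for the AdS$_5\times$S$^5$ superstring.
In particular, we obtain elliptic deformations of $SL(n,\mathbb R)/SO(n)$ with a
spectral curve of genus two, and a real deformation of the AdS$_5\times$S$^5$
superstring whose five-sphere cannot come from any constant $r$-matrix.
\end{abstract}

\tableofcontents

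\section{Introduction}

Integrable deformations of sigma models have been studied intensively, largely because
of their application to the AdS$_5\times$S$^5$ superstring \cite{MT,BPR}.
A basic question is which algebraic data give rise to such a deformation.

\medskip

The best known answer is a constant $r$-matrix. Klim\v{c}\'ik deformed principal
chiral models by solutions of the modified classical Yang-Baxter equation (mCYBE)
\cite{K}, and Delduc, Magro and Vicedo treated symmetric cosets and the superstring
\cite{DMV}. The homogeneous equation (CYBE) was used for the superstring in \cite{KMY},
and for principal chiral models and symmetric cosets by Matsumoto and Yoshida \cite{MY}.
The homogeneous deformations were later related to non-abelian T-duality \cite{NATD}.
There are also extensions with a Wess-Zumino term \cite{HL}, to $\mathbb Z_N$-cosets
\cite{Hoare,Osten}, and with auxiliary fields or Courant-Hilbert interactions \cite{aux}.
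In all of these works the deforming $r$-matrix is constant.

\medskip

On the other hand, constant $r$-matrices account for only some of the rational and
trigonometric solutions of the CYBE with spectral parameters, and for none of the
elliptic ones \cite{BD}. For principal chiral models, several of the other solutions have
been used. There are elliptic models for $SU(2)$ \cite{Cherednik} and
$SL(n,\mathbb R)$ \cite{LW}, twisted trigonometric models \cite{HH}, and field equations
built on the associative Yang-Baxter equation \cite{DLOZ}.
Elliptic AdS$_3\times$S$^3\times$T$^4$ backgrounds have been studied in \cite{HRS}.

\medskip

Much less is known for cosets. Special cosets, such as Hermitian symmetric spaces, can be
coupled to a general $r$-matrix through $\beta\gamma$-defects in four-dimensional
Chern-Simons theory \cite{CY}. For general symmetric spaces, Costello and Yamazaki
suggested looking for elliptic models on a double cover of a torus branched at two points
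\cite[Sec.\ 15.1]{CY}. Elliptic cosets are also among the open directions of \cite{LW}.
Deformed $O(2n)$ models associated with the twisted $D_n^{(2)}$ R-matrix have been
proposed by means of Ricci flow and scattering \cite{BL}.
To our knowledge, no action with a Lax pair has been given for a general coset and a
general $r$-matrix.

\medskip

Here we give such an action. For a symmetric coset $G/H$ with coset projector $P$,
the result reads as follows. Let
\begin{align}
r(u,v)=\frac{1}{u-v}+R(u,v) \label{r}
\end{align}
be any skew-symmetric solution of the CYBE, with $R(u,v)$ holomorphic near the origin.
No compatibility between $r$ and $H$ is required. Put $A_\pm=g^{-1}\partial_\pm g$ and
\begin{align*}
\La_\pm=1-P+\Bigl(\frac{u+1}{u-1}\Bigr)^{\pm1/2}P\,,\qquad
(\cR_gF)(u)=\oint\frac{dv}{2\pi i}\,\Ad_g^{-1}R(\eta u,\eta v)\Ad_g\,F(v)\,.
\end{align*}
The contours surround $[-1,1]$, and $\Pi$ will denote the projection onto non-negative
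powers of $u$. Then the sigma model
\begin{align}
S=\frac12\int\! d\tau d\sigma\oint\frac{du}{2\pi i}\,
\Bigl\langle A_-\,,\,\La_+\frac{1}{1-\eta\,\Pi\La_+^{-1}\cR_g\La_+}A_+\Bigr\rangle
\label{S-intro}
\end{align}
has the Lax pair
\begin{align}
\cL_\pm(u)=\La_\pm\frac{1}{1-\eta\,\Pi\La_\pm^{-1}\cR_g\La_\pm}A_\pm\,.
\label{L-intro}
\end{align}
Its flatness is equivalent to the equation of motion, and the traces of its monodromy
Poisson-commute. The inverse operators act only on the variable $u$, so the action is an
ordinary local sigma model with a metric and a two-form. They are given by convergent
geometric series for small $\eta$, uniformly on compact subsets of $G/H$.
For constant $R$, the formulas reduce to those of \cite{MY}.
We prove the Lax representation for $\mathbb Z_N$-graded (super)cosets, so that it also
covers the Green-Schwarz action.

\medskip

Several ideas in the proof are borrowed. The description of an $r$-matrix by an isotropic
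subalgebra of a loop algebra is classical \cite{Drinfeld}. The pairing on the twisted loop
algebra comes from \cite{Vicedo}, and the picture of a coset as a branch cut from \cite{CY}.
The way in which the isotropic subalgebra enters the action is modelled on Poisson-Lie
sigma models and dressing cosets \cite{KS}. All the properties that we need from these
constructions are proved below.

\medskip

The remaining sections are arranged in the following way.
Sec.\ \ref{sec:coset} defines the models, proves their integrability and gives the
elliptic example. Sec.\ \ref{sec:string} deals with the superstring, and
Sec.\ \ref{sec:pcm} with principal chiral models. Sec.\ \ref{sec:concl} contains a summary
and open questions. App.\ \ref{app:const} recovers the known deformations, and
App.\ \ref{app:S5} shows that the new class is strictly larger.

\section{Integrable deformations of coset sigma models}
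\label{sec:coset}

We first recast the CYBE as a property of an integral operator
(Subsec.\ \ref{sub:R}). The action and the Lax pair are then obtained in
Subsec.\ \ref{sub:model}, and the involution of the charges in Subsec.\ \ref{sub:inv}.
An example follows in Subsec.\ \ref{sub:ell}.

\subsection{R-operators with spectral parameters}
\label{sub:R}

\paragraph{The CYBE}

Let $G$ be a connected real Lie group whose Lie algebra $\alg g$ has a non-degenerate
invariant symmetric form $\ip{\ }{\ }$. We consider operators \eqref{r} on
$\alg g_{\mathbb C}$, with $R(u,v)$ holomorphic near $(0,0)$, which satisfy
\begin{gather}
\ip{R(u,v)X}{Y}=-\ip{X}{R(v,u)Y}\,, \label{skew}\\
[r(u,v)X,r(u,w)Y]=r(u,v)[X,r(v,w)Y]+r(u,w)[r(w,v)X,Y]\,. \label{CYBE}
\end{gather}
The second equation is $[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0$,
contracted with $1\otimes X\otimes Y$. For simple $\alg g_{\mathbb C}$, every
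non-degenerate meromorphic solution depending on $u-v$ is of this form up to a constant
factor \cite{BD}. To get a real action, we assume that $R(u,v)$ preserves $\alg g$
for real $u,v$.

The deformation parameter is introduced by a rescaling,
\begin{align}
r_\eta(u,v)=\eta\,r(\eta u,\eta v)=\frac1{u-v}+\eta R(\eta u,\eta v)\,.
\end{align}
This is again a solution. We restrict $\eta$ to a real interval around zero in which
the last term is holomorphic for $|u|,|v|<3$.

\paragraph{The R-operator}

Let $\cA$ be the Lie algebra of $\alg g_{\mathbb C}$-valued holomorphic functions on the
annulus $3/2<|u|<3$. The Laurent expansion gives $\cA=\cO\oplus\cN$, where $\cO$ consists
of the functions holomorphic for $|u|<3$, and $\cN$ of those holomorphic for $|u|>3/2$ and
vanishing at infinity. Let $\Pi$ be the projector onto $\cO$. We abbreviate
\begin{align}
\oint F=\oint_{|u|=2}\frac{du}{2\pi i}F(u)\,,\qquad (F,F')=\oint\ip{F}{F'}\,.
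\end{align}
The pairing is invariant, and $(\cO,\cO)=(\cN,\cN)=0$.
Elements of $\alg g$ are regarded as constant functions in $\cO$.

The R-operator and its dressed version are the maps $\cA\to\cO$ given by
\begin{align}
(\cR F)(u)=\oint_v R(\eta u,\eta v)F(v)\,,\qquad \cR_g=\Ad_g^{-1}\,\cR\,\Ad_g\,.
\end{align}
They annihilate $\cO$, and they are skew-symmetric for $(\ ,\ )$ by \eqref{skew}. Define
\begin{align}
\cW_g=\{F\in\cA\ |\ \Pi F=\eta\cR_gF\}=\Ad_g^{-1}\cW_1\,.
\end{align}
The equations \eqref{skew} and \eqref{CYBE} will be used only through the properties
\begin{align}
(\cW_g,\cW_g)=0\,,\qquad [\cW_g,\cW_g]\subset\cW_g\,. \label{W}
\end{align}

To prove them, we may take $g=1$. For $F,F'\in\cW_1$,
\begin{align*}
(F,F')=(\Pi F,F')+(F,\Pi F')=\eta(\cR F,F')+\eta(F,\cR F')=0\,.
\end{align*}
Next, for any $F\in\cA$ and any circle $|v|={\rm const.}$ in the annulus,
\begin{align}
\oint_v r_\eta(u,v)F(v)=
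\begin{cases}F-(\Pi-\eta\cR)F & (|u|>|v|)\,,\\ -(\Pi-\eta\cR)F & (|u|<|v|)\,.\end{cases}
\label{repro}
\end{align}
So $F\in\cW_1$ if and only if the integral reproduces $F$ outside the circle, and then it
vanishes inside. Now put $X=F(v)$ and $Y=F'(w)$ in \eqref{CYBE} for $r_\eta$, with
$F,F'\in\cW_1$, and integrate over circles with $|w|<|v|<|u|$. The left-hand side gives
$[F(u),F'(u)]$. In the first term on the right, the $w$-integral gives $F'(v)$.
In the second term, the $v$-integral vanishes. Therefore
\begin{align*}
[F(u),F'(u)]=\oint_v r_\eta(u,v)[F(v),F'(v)]\,,
\end{align*}
and $[F,F']\in\cW_1$. This establishes \eqref{W}.

Finally, suppose that $g$ and $F\in\cW_g$ depend on a parameter. Differentiating
$\Ad_gF\in\cW_1$, we find
\begin{align}
\de F+[g^{-1}\de g,F]\in\cW_g\,. \label{dW}
\end{align}

\subsection{Yang-Baxter deformations of graded cosets}
\label{sub:model}

\paragraph{Graded cosets}

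Suppose that $\alg g=\bigoplus_{k\in\mathbb Z_N}\alg g^{(k)}$ with $N\ge2$, where
\begin{align}
[\alg g^{(k)},\alg g^{(l)}]\subset\alg g^{(k+l)}\,,\qquad
\ip{\alg g^{(k)}}{\alg g^{(l)}}=0\quad\text{unless}\quad k+l\equiv0\,.
\end{align}
Let $H$ be a closed subgroup with Lie algebra $\alg g^{(0)}$ which preserves the grading.
The projectors are denoted by $P_k$. We write $P=1-P_0$, $\alg m=P\alg g$ and
$\cO^{(k)}=P_k\cO$.

Choose a set $I$ of $N$ consecutive integers containing $0$. The standard choice is
$I=\{0,\dots,N-1\}$. It gives symmetric cosets for $N=2$, and the models of \cite{Young} in
general. The choice $N=4$, $I=\{-1,0,1,2\}$ gives the Green-Schwarz action.
For other choices see \cite{Osten}. Define
\begin{gather}
\la(u)=\Bigl(\frac{u+1}{u-1}\Bigr)^{1/N}\,,\qquad u\notin[-1,1]\,,\qquad\la(\infty)=1\,,\\
\La_\pm=\sum_{k\in I}\la^{\pm k}P_{\pm k}\,,\qquad \La_0=\sum_{k=0}^{N-1}\la^kP_k\,.
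\end{gather}
Since $\ip{\La_+X}{\La_-Y}=\ip XY$, we have
\begin{align}
(\La_+\cO,\La_-\cO)=0\,. \label{orth}
\end{align}

\paragraph{Regular points}

For $s=+,-,0$, introduce the operators
\begin{align}
\cK_s=\eta\,\Pi\,\La_s^{-1}\cR_g\La_s:\ \cA\to\cO\,.
\end{align}
They are designed so that, for $\Psi\in\cA$ and $c\in\alg g_{\mathbb C}$,
\begin{align}
\La_s\Psi-c\in\cW_g\qquad\Longleftrightarrow\qquad\Pi\Psi=c+\cK_s\Psi\,. \label{key}
\end{align}
Indeed, the left-hand side says that $\La_s\Psi-c-\eta\cR_g\La_s\Psi\in\cN$.
Multiplication by $\La_s^{-1}$ is a bijection of $\cN$, and $\Pi\La_s^{-1}c=c$.
Multiplying by $\La_s^{-1}$ and applying $\Pi$ thus gives the equivalent condition on
the right.

We call $(\eta,g)$ {\it regular} if the three operators $1-\cK_s$ and the matrix
\begin{align}
M:\ \alg m\to\alg m\,,\qquad Mx=\oint\La_0\frac{1}{1-\cK_0}\,\frac{x}{u+1}
\end{align}
are invertible. This replaces the invertibility of $1\mp\eta R_g\circ P$ in the constant
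case. The condition depends on $g$ only through $gH$.

Each $\cK_s$ is an integral operator on the circle $|u|=2$ with an analytic kernel.
It sends continuous functions on the circle into $\cO$, so it is enough to invert
$1-\cK_s$ on continuous functions. In the supremum norm, for small $\eta$,
\begin{align}
\|\cK_s\|\le{\rm const.}\,|\eta|\,\|\Ad_g\|\,\|\Ad_g^{-1}\|\,,
\end{align}
and $M=1$ at $\eta=0$. Hence any compact subset of $G/H$ is regular for small $\eta$,
and the geometric series converge on it. In particular, a compact coset is regular
everywhere for small $\eta$. In general the regular pairs $(\eta,g)$ form an open dense
set, because the Fredholm determinants and minors are analytic in $(\eta,g)$ and
$\eta=0$ is regular. From now on we work at regular points.

\paragraph{Definition of the models}

Let $g(\tau,\sigma)\in G$, $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and
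$A_\pm=g^{-1}\partial_\pm g$. The deformed current is now a holomorphic function of $u$,
\begin{align}
J_\pm=\frac{1}{1-\cK_\pm}A_\pm\in\cO\,.
\end{align}
We set
\begin{align}
\cL_\pm=\La_\pm J_\pm=\sum_{k\in I}\la^{\pm k}J_\pm^{(\pm k)}\,,\qquad
W_\pm=\cL_\pm-A_\pm\,. \label{Lax}
\end{align}
By \eqref{key}, $\cL_\pm$ is the unique element of $\La_\pm\cO$ for which
$W_\pm\in\cW_g$. The action is $S=\int d\tau d\sigma\,L$ with
\begin{align}
L=\frac12(A_-,\cL_+)=-\frac12(A_+,\cL_-)\,. \label{action}
\end{align}
The two expressions agree because $(W_+,W_-)=(\cL_+,\cL_-)=(A_+,A_-)=0$.
For $N=2$ and $I=\{0,1\}$, these formulas are \eqref{S-intro} and \eqref{L-intro}.

The Lagrangian is real, since all the operators preserve Laurent series with coefficients
in $\alg g$. It is also invariant under $g\to gh$ with $h(\tau,\sigma)\in H$.
Indeed, uniqueness gives $\cL_\pm\to h^{-1}\cL_\pm h+h^{-1}\partial_\pm h$, and
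$\oint\cL_+$ lies in $\alg m$.

\paragraph{Equation of motion}

Write $D_\pm=\partial_\pm+[A_\pm,\ \cdot\ ]$. As $A_\pm$ is flat, the curvature of
$\cL_\pm$ is
\begin{align}
\cF&=\partial_+\cL_--\partial_-\cL_++[\cL_+,\cL_-]\label{F1}\\
&=D_+W_--D_-W_++[W_+,W_-]\,. \label{F2}
\end{align}
We claim that the equation of motion is
\begin{align}
\cE:=\oint\cF=0\,. \label{eom}
\end{align}

Take $\de g=g\ep$, so that $\de A_\pm=D_\pm\ep$. Since $\de\cL_+\in\La_+\cO$, the relation
\eqref{orth} gives $(A_-,\de\cL_+)=-(W_-,\de\cL_+)$. By \eqref{dW} and \eqref{W}, we also
have $(W_-,\de W_+)=-(W_-,[\ep,W_+])$. Therefore
\begin{align}
2\,\de L&=(\de A_-,W_+)-(W_-,\de A_++\de W_+)\nonumber\\
&=(D_-\ep,W_+)-(D_+\ep,W_-)+(\ep,[W_+,W_-])\,. \label{var}
\end{align}
After an integration by parts, this is $\ip{\ep}{\cE}$, as claimed.

\paragraph{Zero-curvature condition}

It remains to show that the single Laurent coefficient \eqref{eom} controls the whole
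curvature. Consider the space
\begin{align}
\cU=\sum_{|k|<N}\la^k\cO^{(k)}
=\La_0\Bigl(\cO\oplus\frac{\alg m_{\mathbb C}}{u+1}\Bigr)\,. \label{U}
\end{align}
The second form follows from $\la^{k-N}=\la^k(u-1)/(u+1)$ for $0<k<N$.
Note that $\oint\cU\subset\alg m_{\mathbb C}$. For any field $g$, on shell or not,
\begin{align}
\cF\in\cU\cap\cW_g\,. \label{FUW}
\end{align}
In fact, the derivatives in \eqref{F1} contain the powers $\la^{\pm k}$, and the commutator
contains $\la^{k-l}$, with $k,l\in I$. All these exponents are less than $N$ in absolute
value, so $\cF\in\cU$. Each term of \eqref{F2} lies in $\cW_g$ by \eqref{dW} and \eqref{W}.

The space $\cU\cap\cW_g$ is finite-dimensional. Write $F\in\cU$ as $F=\La_0\Psi$ with
$\Psi=\Pi\Psi+x/(u+1)$ and $x\in\alg m_{\mathbb C}$. By \eqref{key}, $F\in\cW_g$ is
equivalent to $(1-\cK_0)\Psi=x/(u+1)$, and in that case $\oint F=Mx$. Consequently,
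\begin{align}
\oint:\ \cU\cap\cW_g\to\alg m_{\mathbb C}\quad\text{is bijective, with inverse}\quad
\cG=\La_0\frac{1}{1-\cK_0}\,\frac{M^{-1}}{u+1}\,. \label{iso}
\end{align}

\paragraph{Lax pair}

Combining \eqref{FUW} and \eqref{iso}, we arrive at the off-shell identity
\begin{align}
\partial_+\cL_-(u)-\partial_-\cL_+(u)+[\cL_+(u),\cL_-(u)]=\cG(u)\,\cE\,. \label{main}
\end{align}
Both sides are holomorphic on the disc $|u|<3$ cut along $[-1,1]$, so the identity holds
on the whole cut disc. Thus $\cE=0$ implies that $\cL_\pm(u)$ is flat for every $u$.
The converse is immediate from \eqref{eom}. Hence \eqref{Lax} is a Lax pair of the model
\eqref{action}. At $\eta=0$ we have $J_\pm=A_\pm$, and it becomes the usual Lax pair with
spectral parameter $\la$.

The argument applies without change to a Lie superalgebra with an even invariant form,
if $\alg g$ is replaced by its Grassmann envelope. Regularity then depends only on the
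body of $g$, since the remaining part of each operator is nilpotent.

\subsection{Involution of the conserved charges}
\label{sub:inv}

In this subsection $\alg g$ is bosonic and $I=\{0,\dots,N-1\}$, so that $\La_+=\La_0$.
The fields are periodic in $\sigma$. With $\cL_\sigma=(\cL_+-\cL_-)/2$, the quantities
\begin{align}
Q(z)=\Tr\,{\rm P}\!\exp\Bigl(-\int_0^{2\pi}\!d\sigma\,\cL_\sigma(z)\Bigr)
\end{align}
are conserved by \eqref{main}, in any finite-dimensional representation of $G$.
We will prove that
\begin{align}
\{Q(z),Q(z')\}=0\,. \label{inv}
\end{align}

\paragraph{The metric}

Introduce the subspace
\begin{align*}
\cT=\{\La_0\Phi\ |\ \Phi\in\cO\,,\ P\Phi(1)=0\}\subset\cU\,.
\end{align*}
It is the sum of $\cO^{(0)}$ and the spaces $(u-1)\la^k\cO^{(k)}$, while $\cU$ is the sum of
$\cO^{(0)}$ and the spaces $(u+1)^{-1}\la^l\cO^{(l)}$, with $0<k,l<N$.
The product of the two prefactors is $\la^{k+l-N}$. Hence
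\begin{align}
[\cT,\cU]\subset\cU\,,\qquad\ip{\cT}{\cU}\ \text{is holomorphic for}\ |u|<3\,. \label{TU}
\end{align}

Define $E:\alg m\to\alg m$ by $Ex=P\bigl[(1-\cK_0)^{-1}x\bigr](1)$. This map is invertible.
Indeed, if $Ex=0$, then $Y=\La_0(1-\cK_0)^{-1}x$ lies in $\cT$, and $Y-x\in\cW_g$ by
\eqref{key}. For every $X\in\alg m$ we get $0=(Y,\cG X)=(x,\cG X)=\ip xX$, so $x=0$.

The metric is obtained by setting $A_-=A_+$ in $2L$. From $(W_+,W_+)=0$,
\begin{align}
(A_+,\cL_+)=\frac12(\cL_+,\cL_+)=\frac12\oint\frac{u+1}{u-1}\ip{PJ_+}{PJ_+}
=\ip{EPA_+}{EPA_+}\,. \label{metric}
\end{align}
So at every regular point the metric is non-degenerate, and it has the signature of the
undeformed one.

\paragraph{Phase space}

The two expressions in \eqref{action} give the momentum
\begin{align*}
X=\frac{\partial L}{\partial A_\tau}=\oint\cL_\sigma\in\alg m\,.
\end{align*}
By \eqref{metric}, the Legendre transformation is invertible. For two variations with
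$\de_ig=g\ep_i$, the canonical symplectic form is
\begin{align}
\Omega(\de_1,\de_2)=\int\!d\sigma\,
\bigl(\ip{\de_1X}{\ep_2}-\ip{\de_2X}{\ep_1}-\ip{X}{[\ep_1,\ep_2]}\bigr)\,. \label{Omega}
\end{align}
Put $\nabla=\partial_\sigma+[\cL_\sigma,\ \cdot\ ]$. We have $\cL_\sigma\in\cU$ and
$\cL_\sigma-A_\sigma\in\cW_g$. With \eqref{dW}, any variation therefore satisfies
\begin{align}
\de\cL_\sigma\in\cU\,,\qquad\de\cL_\sigma-\nabla\ep\in\cW_g\,,\qquad
\oint\de\cL_\sigma=\de X\,. \label{tangent}
\end{align}
By \eqref{iso}, these conditions determine $\de\cL_\sigma$ from $\ep$ and $\de X$.

\paragraph{The flow of $Q(z)$}

Take $z\notin[-1,1]$ with $|z|<3/2$. The variation of the trace of a holonomy has the form
\begin{align}
\de Q(z)=\int\!d\sigma\,\ip{\Xi}{\de\cL_\sigma(z)}\,,\qquad
\partial_\sigma\Xi+[\cL_\sigma(z),\Xi]=0\,, \label{Xi}
\end{align}
with a periodic function $\Xi(\sigma)$. Set
\begin{align}
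Y=\La_0\frac{1}{1-\cK_0}\Bigl(\ep_1+\frac{\La_0(z)^{-1}\Xi}{u-z}\Bigr)\,,\qquad
y=Y-\ep_1\,.
\end{align}
Since $E$ is invertible, there is a unique $\ep_1(\sigma)\in\alg m_{\mathbb C}$ for which
$P\La_0^{-1}Y$ vanishes at $u=1$. With this choice $(u-z)Y\in\cT$, and $Y$ has residue
$\Xi$ at $u=z$. Moreover $y\in\cW_g$ by \eqref{key}.

By \eqref{TU}, $(u-z)\nabla Y$ lies in $\cU$. It vanishes at $u=z$ by \eqref{Xi}, so
$\nabla Y\in\cU$. Also $\nabla y\in\cW_g$ by \eqref{W} and \eqref{dW}.
Define a variation by $\de_1g=g\ep_1$ and $\de_1X=\oint\nabla Y$. Then $\nabla Y$ satisfies
all the conditions \eqref{tangent}, and hence
\begin{align}
\de_1\cL_\sigma=\nabla Y\,. \label{flow}
\end{align}
Now $\ip{\de_1X}{\ep_2}=(\nabla y,\ep_2)+\ip{X}{[\ep_1,\ep_2]}$. We insert this into
\eqref{Omega}, integrate by parts, and use \eqref{tangent} with $(\cW_g,\cW_g)=0$:
\begin{align*}
\Omega(\de_1,\de_2)&=-\int\!d\sigma\,\bigl[(y,\nabla\ep_2)+(\ep_1,\de_2\cL_\sigma)\bigr]\\
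&=-\int\!d\sigma\,(Y,\de_2\cL_\sigma)=-\de_2Q(z)\,.
\end{align*}
In the last step only the pole at $u=z$ contributes, because of \eqref{TU}.

Thus $\de_1$ is the Hamiltonian vector field of $Q(z)$. According to \eqref{flow}, it acts
on $\cL_\sigma(z')$, $z'\ne z$, as a periodic gauge transformation, which leaves $Q(z')$
unchanged. This proves \eqref{inv}, and analytic continuation extends it to the whole
cut disc.

\subsection{Example: elliptic sigma models on $SL(n,\mathbb R)/SO(n)$}
\label{sub:ell}

Take $\alg g=\alg{sl}(n,\mathbb R)$ with $\ip XY=\Tr(XY)$, and let $\alg m$ be the
symmetric traceless matrices. For $n\ge3$ this symmetric space is not Hermitian.

Let $q={\rm e}^{2\pi i/n}$, $Z={\rm diag}(1,q,\dots,q^{n-1})$, and let $C$ be the cyclic
permutation matrix with $CZC^{-1}=qZ$. The matrices $T_{ab}=Z^aC^b$, with
$(a,b)\in\mathbb Z_n^2\setminus\{0\}$, form a basis of $\alg g_{\mathbb C}$.
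Belavin's solution \cite{Belavin,BD} of \eqref{skew} and \eqref{CYBE} is
\begin{gather}
r(u,v)T_{ab}=\phi_{ab}(u-v)T_{ab}\,,\nonumber\\
\phi_{ab}(u)={\rm e}^{2\pi iau/n}\,
\frac{\theta'(0)\,\theta(u+w_{ab})}{\theta(u)\,\theta(w_{ab})}\,,\qquad
w_{ab}=\frac{b+ita}{n}\,.
\end{gather}
Here $\theta$ is the odd theta function of the lattice $\mathbb Z+it\mathbb Z$, with $t>0$.
The function $\phi_{ab}$ is determined by its simple poles on the lattice, its residue $1$
at the origin, and
\begin{align*}
\phi_{ab}(u+1)=q^a\phi_{ab}(u)\,,\qquad\phi_{ab}(u+it)=q^{-b}\phi_{ab}(u)\,.
\end{align*}
It follows that $\overline{\phi_{ab}(\bar u)}=\phi_{-a,b}(u)$. Since
$\overline{T_{ab}}=T_{-a,b}$, the solution is real on $\alg{sl}(n,\mathbb R)$.

We thus obtain an integrable model with two parameters $(\eta,t)$ for every $n$.
By \eqref{metric}, its metric is positive definite at every regular point. This is in
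contrast with the elliptic models on the group $SL(n,\mathbb R)$ \cite{LW}, whose target
spaces are not Riemannian.

The spectral curve can be read off from \eqref{repro}. The gauge transform
$g\cL_\pm g^{-1}-\partial_\pm g\,g^{-1}$ equals
\begin{align*}
\Ad_gW_\pm(u)=\oint_vr_\eta(u,v)\,\Ad_gW_\pm(v)\,.
\end{align*}
So it continues to the torus $\mathbb C/\eta^{-1}(\mathbb Z+it\mathbb Z)$ cut along
$[-1,1]$, with the constant monodromies $\Ad_C$ and $\Ad_Z$. Crossing the cut changes the
sign of $\la$, which acts on $\cL_\pm$ as the involution of the coset. The Lax pair
therefore lives on the double cover of the torus branched at $u=\pm1$. This is the curve
of genus two anticipated in \cite{CY}.

The background can be computed to any order in $\eta$. For any symmetric coset and any
solution of difference form, write $R(u,v)=r_0+(u-v)r_1+\cdots$ and
$\bar r_i=P\,\Ad_g^{-1}r_i\,\Ad_g\,P$. Using
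$\la^{\pm1}=1\pm u^{-1}+\frac12u^{-2}+\cdots$, we find
\begin{align}
PJ_+&=\Bigl[P+\eta\,\bar r_0+\eta^2\Bigl(\bar r_0^{\,2}
+\bigl(u-\tfrac32\bigr)\bar r_1\Bigr)\Bigr]A_++O(\eta^3)\,,\nonumber\\
L&=\frac12\bigl\langle A_-,\bigl[P+\eta\,\bar r_0
+\eta^2(\bar r_0^{\,2}-\bar r_1)\bigr]A_+\bigr\rangle+O(\eta^3)\,. \label{expand}
\end{align}
The first-order term has the familiar Yang-Baxter form, but $r_0$ is no longer required
to solve the (m)CYBE.

\section{Integrable deformations of the AdS$_5\times$S$^5$ superstring}
\label{sec:string}

We now take $\alg g=\alg{psu}(2,2|4)$ with its standard $\mathbb Z_4$-grading,
$\ip XY=\Str(XY)$ and $I=\{-1,0,1,2\}$. Since
\begin{align*}
\oint\La_+=P_2+\tfrac12(P_1-P_3)\,,
\end{align*}
the Lagrangian \eqref{action} at $\eta=0$ is that of \cite{MT}.

\subsection{Kappa-symmetry}

We show that the deformed action is kappa-symmetric for every solution of \eqref{skew}
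and \eqref{CYBE}.

To restore the world-sheet metric, let $e_\pm^\alpha$ be a null frame. We put
$A_\pm=e_\pm^\alpha A_\alpha$ and use the measure $2\,d\tau d\sigma/|\det e|$.
Then $\cL_\pm$ are the components of a one-form $\cL$, and $\cF$ is its curvature
evaluated on $(e_+,e_-)$. This adds the term $-\cL([e_+,e_-])\in\La_+\cO+\La_-\cO$ to
\eqref{F1}, and the term $-W([e_+,e_-])\in\cW_g$ to \eqref{F2}. The latter is also produced
by the integration by parts in \eqref{var}. Hence \eqref{eom}, \eqref{FUW} and
\eqref{main} remain valid.

Set $j=J_+^{(2)}(1)$ and $\psi=J_-^{(1)}(1)$. The computation in \eqref{metric} now gives
\begin{align}
(A_+,\cL_+)=\ip jj\,. \label{vir}
\end{align}
Define a linear map on $\cU$ by $\ell(F)=\lim_{u\to1}\la^{-3}P_3F(u)$. The only term of
$\cF$ with the power $\la^3$ is $\la^3[J_+^{(2)},J_-^{(1)}]$. So \eqref{main} implies
\begin{align}
(\ell\circ\cG)\,\cE=[j,\psi]\,. \label{ferm}
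\end{align}

We need two standard facts on the undeformed supercoset \cite[Sec.\ 1.2]{AF}.
Represent $j\in\alg g^{(2)}$ by a traceless supermatrix. First,
$j\kappa+\kappa j\in\alg g^{(1)}$ whenever $i\kappa\in\alg g^{(1)}$. Second,
$j^2-\frac18\Str(j^2)\Upsilon$ is a multiple of the identity, where
$\Upsilon={\rm diag}(1_4,-1_4)$.

For a local parameter $\kappa$ with $i\kappa\in\alg g^{(1)}$, the transformation is
\begin{gather}
g^{-1}\de g=2(\ell\circ\cG)^{T}(j\kappa+\kappa j)\,,\nonumber\\
\de e_+=0\,,\qquad\de e_-=-\tfrac14\Tr[\psi,\kappa]\;e_+\,, \label{kappa}
\end{gather}
where $T$ is the transpose on $\alg m$ with respect to $\ip{\ }{\ }$.
By \eqref{var} and \eqref{ferm}, the variation of $g$ changes $L$, up to a total
derivative, by
\begin{align*}
\Str\bigl((j\kappa+\kappa j)[j,\psi]\bigr)=\Str\bigl(j^2[\psi,\kappa]\bigr)
=\tfrac18\ip jj\,\Tr[\psi,\kappa]\,.
\end{align*}
The variation of the frame preserves $\det e$. By \eqref{vir}, it changes $L$ by
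$-\frac18\ip jj\,\Tr[\psi,\kappa]$. The two contributions cancel.

The other half of the symmetry has its parameter in grade $3$ and varies $e_+$ along $e_-$.
With $\tilde j=J_-^{(2)}(-1)$, it follows in the same way from
\begin{align*}
-(A_-,\cL_-)=\ip{\tilde j}{\tilde j}\,,\qquad
\lim_{u\to-1}\la^3P_1\cF=[J_+^{(3)}(-1),\tilde j]\,.
\end{align*}
At $\eta=0$ we have $\ell\circ\cG=P_3/2$, so \eqref{kappa} reduces to the usual
kappa-transformation.

\subsection{Example: a twisted trigonometric deformation}
\label{sub:twist}

Let $\mathsf c$ be an involutive automorphism of $\alg g$ preserving the form, and let
$\alg k$ be its fixed subalgebra. Let $R_0$ be a constant skew-symmetric operator on
$\alg k$ satisfying
\begin{align}
[R_0X,R_0Y]-R_0([R_0X,Y]+[X,R_0Y])=\omega[X,Y] \label{mCYBE}
\end{align}
with $\omega=1$. Then
\begin{align}
r(u,v)=\bigl(\cot(u-v)+R_0\bigr)\frac{1+\mathsf c}{2}
+\frac{1}{\sin(u-v)}\,\frac{1-\mathsf c}{2} \label{twisted}
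\end{align}
is a skew-symmetric solution of the twisted trigonometric type \cite{BD}.
To check \eqref{CYBE}, put $x=u-v$ and $y=v-w$, and take $X,Y$ to be eigenvectors of
$\mathsf c$. If both eigenvalues are $+1$, the equation follows from \eqref{mCYBE} and
\begin{align*}
\cot(x+y)(\cot x+\cot y)-\cot x\cot y=-1\,.
\end{align*}
If one or both eigenvalues are $-1$, the terms with $R_0$ cancel. What remains is,
respectively,
\begin{align*}
\frac{\cot x+\cot y}{\sin(x+y)}=\frac{1}{\sin x\sin y}\,,\qquad
\frac{\cot x-\cot(x+y)}{\sin y}=\frac{1}{\sin x\sin(x+y)}\,.
\end{align*}

These data exist for the real form $\alg{psu}(2,2|4)$. Realize $\alg{su}(2,2|4)$ by
\begin{align*}
X^\dagger\Sigma+\Sigma X=0\,,\qquad\Sigma={\rm diag}(\Sigma_0,1_4)\,,\qquad
\Sigma_0={\rm diag}(\sigma_2,\sigma_2)\,,
\end{align*}
where $\sigma_2$ is the Pauli matrix. Consider the automorphism
$\mathsf c(X)=-\Sigma X^{st}\Sigma$, that is,
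\begin{align}
\mathsf c\begin{pmatrix}m&\vartheta\\ \chi&n\end{pmatrix}
=\begin{pmatrix}-\Sigma_0m^t\Sigma_0&\ \Sigma_0\chi^t\\ -\vartheta^t\Sigma_0&-n^t\end{pmatrix}.
\end{align}
It preserves the supertrace form. Since $\Sigma_0^t=-\Sigma_0$ and $\Sigma_0^2=1$, it is an
involution. On the real form, where $\chi=-\vartheta^\dagger\Sigma_0$, it replaces
$m,n,\vartheta$ by their complex conjugates and preserves the reality conditions.

The fixed subalgebra is $\alg k=\alg{osp}(4|4)$, with bosonic part
$\alg{sp}(4,\mathbb R)\oplus\alg{so}(4)$. It has a compact Cartan subalgebra
$\alg t=\alg u(1)^4$. All roots are imaginary on $\alg t$, so the real structure exchanges
opposite root spaces. We take $R_0$ to be zero on $\alg t$, $-i$ on the positive root
spaces and $+i$ on the negative ones. This Drinfeld-Jimbo operator is therefore real,
and it satisfies \eqref{mCYBE} with $\omega=1$.

As a result, \eqref{action} with \eqref{twisted} is a real, kappa-symmetric deformation of
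the AdS$_5\times$S$^5$ superstring with a Lax pair. The operator \eqref{twisted} preserves
$\alg{su}(2,2)$ and $\alg{su}(4)$ separately. The bosonic sector is thus the sum of two
models \eqref{S-intro}, on AdS$_5$ and on S$^5$.

For small $\eta\neq0$ the deformed S$^5$ is smooth, and the symmetry algebra of its metric
and three-form flux has rank {\it two}. Every deformation of $SO(6)/SO(5)$ by a constant
real solution of the (m)CYBE keeps {\it three} commuting symmetries. Both statements are
shown in App.\ \ref{app:S5}. So this sphere is not a constant Yang-Baxter deformation in
any coordinates.

\section{Multi-parameter deformations of principal chiral models}
\label{sec:pcm}

A group $G_0$ with a bi-invariant metric is the symmetric coset
$(G_0\times G_0)/G_0$. If $r^L$ and $r^R$ solve \eqref{skew} and \eqref{CYBE} for the Lie
algebra of $G_0$, then
\begin{align}
r(u,v)=\alpha\,r^L(\alpha u,\alpha v)\oplus\beta\,r^R(\beta u,\beta v)
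\end{align}
is a solution for the direct sum. Sec.\ \ref{sec:coset} then gives an integrable deformation
of the principal chiral model, with charges in involution. The left and right symmetries
are deformed independently, and each of the two solutions may be rational, trigonometric
or elliptic. The parameters are $\eta\alpha$, $\eta\beta$ and the moduli of $r^L$ and $r^R$.

For instance, take $R(u,v)=R_0\oplus0$, where $R_0$ solves \eqref{mCYBE} with $\omega=0$.
In the gauge $g=(1,f)$, the operator $\bar r_0$ acts on $\alg m=\{(X,-X)\}$ as $R_0/2$.
The formula \eqref{hom} below then gives
\begin{align}
L=\frac14\Bigl\langle f^{-1}\partial_-f,\frac{1}{1-\frac\eta2R_0}f^{-1}\partial_+f\Bigr\rangle\,.
\end{align}
Up to normalization, this is the deformed principal chiral model of \cite{MY}.

\section{Conclusion and discussion}
\label{sec:concl}

We have extended Yang-Baxter sigma models from constant $r$-matrices to all
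skew-symmetric solutions \eqref{r} of the CYBE with spectral parameters.
The action is \eqref{action}, the Lax pair is \eqref{Lax}, and the identity \eqref{main}
shows that flatness is equivalent to the equation of motion. We have proved the involution
of the charges for bosonic cosets with the standard kinetic term, and kappa-symmetry for
the superstring. The examples include elliptic deformations of non-Hermitian symmetric
spaces and a twisted deformation of AdS$_5\times$S$^5$.

\medskip

In general the background is given by the resolvent of an integral operator, rather than
by elementary functions. As for constant $r$-matrices, it may be singular outside the
regular set when the coset is non-compact or $\eta$ is large. It would be useful to find
closed expressions for the examples.

\medskip

Several questions remain open. We have not analysed the Dirac brackets of the deformed
superstring, nor whether the background of Subsec.\ \ref{sub:twist} solves the standard
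supergravity equations for a suitable choice of positive roots. We expect that
Sec.\ \ref{sec:pcm} contains the elliptic model of \cite{LW} and the twisted $\eta$-models
of \cite{HH} after a change of parameters. The spheres deformed by \eqref{twisted} may also
be related to the models of \cite{BL} by a duality. These identifications have not been
established here.

\appendix

\section{Reduction to constant R-operators}
\label{app:const}

Below, $R_0$ is a constant skew-symmetric solution of \eqref{mCYBE} on $\alg g$, and
$R_g=\Ad_g^{-1}R_0\Ad_g$.

\paragraph{The CYBE}

For $\omega=0$, the operator $r=1/(u-v)+R_0$ solves \eqref{CYBE}. Put
\begin{align*}
d_\pm=\pm\oint\La_\pm=\sum_{k\in I}\frac{2k}{N}P_{\pm k}\,.
\end{align*}
On constant functions, $\cK_\pm$ acts as $\pm\eta R_gd_\pm$. Hence $J_\pm$ does not depend
on $u$, and
\begin{align}
J_\pm=\frac{1}{1\mp\eta R_gd_\pm}A_\pm\,,\qquad L=\frac12\ip{A_-}{d_+J_+}\,. \label{hom}
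\end{align}
For symmetric cosets, $d_\pm=P$ and $\cL_\pm=J_\pm^{(0)}+\la^{\pm1}J_\pm^{(1)}$.
These are the action and the Lax pair of \cite{MY}. In the Green-Schwarz case we recover
the action of \cite{KMY}.

\paragraph{The mCYBE}

For $\omega=1$, take $r=\cot(u-v)+R_0$, which is \eqref{twisted} with $\mathsf c=1$.
Consider a symmetric coset and small $\eta>0$, and define
\begin{align*}
\mu(u)=\Bigl(\frac{\sin\eta(u+1)}{\sin\eta(u-1)}\Bigr)^{1/2}.
\end{align*}
The ratio $\mu/\la$ is holomorphic and nowhere zero for $|u|<3$. The function $\mu$ has
period $\pi/\eta$, and it tends to ${\rm e}^{\mp i\eta}$ as $u\to\pm i\infty$.
With $u$ outside the contour, the difference
\begin{align*}
\mu(u)-\oint_v\eta\cot\eta(u-v)\,\mu(v)
\end{align*}
extends to a bounded entire function, so it is constant. Comparing the limits
$u\to\pm i\infty$ shows that the constant is $\cos\eta$ and that $\eta\oint\mu=\sin\eta$.

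For $\tilde J\in\alg g$, the function
$F=\tilde J^{(0)}+\mu\tilde J^{(1)}/\cos\eta$ lies in $\La_+\cO$. By \eqref{repro},
\begin{align*}
(\Pi-\eta\cR_g)F=(1-\tan\eta\;R_gP)\tilde J\,.
\end{align*}
So $F=\cL_+$ when the right-hand side equals $A_+$, and we obtain
\begin{align}
L=\frac{\tan\eta}{2\eta}\Bigl\langle A_-,P\frac{1}{1-\tan\eta\;R_gP}A_+\Bigr\rangle\,.
\end{align}
This is the coset model of \cite{DMV} with deformation parameter $\tan\eta$.
The case $\omega=-1$ follows with hyperbolic functions.

\section{Symmetries of the twisted five-sphere}
\label{app:S5}

\paragraph{Constant R-operators}

We use the classification of Lie bialgebra structures on a compact simple Lie algebra
\cite{Soibelman}. It states that every real skew-symmetric solution of the (m)CYBE is,
up to an automorphism, a real multiple of the Drinfeld-Jimbo solution plus a bivector in
the Cartan subalgebra. Such a solution commutes with a maximal torus. The corresponding
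deformation of $SO(6)/SO(5)$ is therefore invariant under $U(1)^3$.

\paragraph{The flux at first order}

Under $\alg{su}(4)\simeq\alg{so}(6)$, the subalgebra fixed by $\mathsf c$ becomes
$\alg{so}(3)\oplus\alg{so}(3)$, acting on $(x_1,x_2,x_3)$ and $(x_4,x_5,x_6)$.
Let $L_{ij}$ be the rotation generators. The Cartan subalgebra is spanned by $L_{12}$ and
$L_{45}$, and $R_0$ rotates the planes $(L_{13},L_{23})$ and $(L_{46},L_{56})$ by a right
angle. The operator \eqref{twisted} commutes with the actions of $L_{12}$ and $L_{45}$,
so these are symmetries for all $\eta$.

On the unit sphere, the components of $\Ad_g(PA)$ are proportional to
$k_{ij}=x_idx_j-x_jdx_i$. By \eqref{expand}, the two-form at order $\eta$ is a non-zero
multiple of $k_{13}\wedge k_{23}+k_{46}\wedge k_{56}$, after exchanging $x_4$ and $x_5$ if
necessary. Since $d(k_{13}\wedge k_{23})=4x_3\,dx_1\wedge dx_2\wedge dx_3$, the flux is
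$\mathsf H_\eta={\rm const.}\,\eta\,\mathsf H^{(1)}+O(\eta^2)$ with a non-zero constant and
\begin{align}
\mathsf H^{(1)}=x_3\,dx_1\wedge dx_2\wedge dx_3+x_6\,dx_4\wedge dx_5\wedge dx_6\,.
\end{align}

Let $\alg s\subset\alg{so}(6)$ be the stabilizer of $\mathsf H^{(1)}$ on S$^5$.
It contains $L_{12}$ and $L_{45}$. Their centralizer in $\alg{so}(6)$ is spanned by
$L_{12}$, $L_{45}$ and $L_{36}$. The Lie derivative of $\mathsf H^{(1)}$ along
$x_6\partial_3-x_3\partial_6$ is
\begin{align*}
d(x_3x_6)\wedge(dx_1\wedge dx_2-dx_4\wedge dx_5)\,.
\end{align*}
At the point $x_3=1$, it takes the value $1$ on the tangent vectors
$(\partial_6,\partial_1,\partial_2)$. Hence $L_{36}\notin\alg s$, and $L_{12},L_{45}$ span a
maximal abelian subalgebra of $\alg s$. As $\alg s$ is compact, all its maximal abelian
subalgebras have dimension two.

\paragraph{Finite deformations}

Suppose that, for a sequence of non-zero values $\eta\to0$, the metric and the flux admit
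three linearly independent commuting symmetries. Choose these vector fields orthonormal in
the $L^2$-product of the round sphere. A Killing vector satisfies the elliptic equation
$\nabla^a\nabla_a\xi+{\rm Ric}(\xi)=0$, and the deformed metrics converge smoothly to the
round one. By elliptic estimates, a subsequence of the triples converges smoothly.
The limit consists of three orthonormal commuting Killing vectors of the round sphere.

Each triple annihilates $\mathsf H_\eta/\eta$, so the limit annihilates $\mathsf H^{(1)}$.
This gives a three-dimensional abelian subalgebra of $\alg s$, which is impossible.
The symmetry algebra therefore has rank exactly two for all sufficiently small $\eta\ne0$.

\end{document}
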